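\documentclass[a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[comma,authoryear,round]{natbib}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\frA}{\mathfrak{A}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\klam}[1]{\langle #1\rangle}
\newcommand{\poss}[1]{\langle #1\rangle}
\newcommand{\suff}[1]{[[#1]]}
\newcommand{\defeq}{\coloneqq}
\newcommand{\iffdef}{\;\mathrel{\mathord{:}\mathord{\longleftrightarrow}}\;}
\renewcommand{\iff}{\longleftrightarrow}
\newcommand{\Em}{\mathsf{Em}}
\DeclareMathOperator{\Ult}{Ult}

\parskip=\smallskipamount

\title[Canonical extensions of betweenness algebras]{A short proof that betweenness algebras are closed under canonical extensions}
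\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the representation theorem of D\"untsch, Gruszczy\'nski and Mench\'on: the Stone map embeds every (weak, strong) betweenness algebra into its canonical extension, which is again a (weak, strong) betweenness algebra. Each axiom is a universal statement about three relations between elements, and one finite argument shows that all such statements pass to the canonical extension.
\end{abstract}

\maketitle

\section{Introduction}

A betweenness relation assigns two sets to any sets of points $X$ and $Z$: the points which lie between \emph{some} pair from $X\times Z$, and those which lie between \emph{every} such pair. \citet{dgm23} axiomatized these operations by means of \emph{betweenness algebras}, using the possibility operators of \citet{jt51} and the sufficiency operators of \citet{do01}. Their representation theorem says that these algebras, as well as their weak and strong variants, are closed under canonical extensions \citep[Theorem~7.3]{dgm23}.\footnote{Numbers of statements refer to the arXiv version.}

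There are eight axioms in all. The original proof takes them one at a time, first from the algebra to its frame of ultrafilters, and then from the frame to its complex algebra. One may also approach the theorem through Sahlqvist's theorem for Boolean algebras with operators \citep{jon94,rv95}, but this moves the work into the proof of that much more general result. The sequel by \citet{dgm24} obtains an embedding into complex algebras of frames with a single relation, which is a different matter.

The proof below needs neither the properties of the ultrafilter frame nor Sahlqvist theory. We observe that the axioms speak only about the relations
\[
x\cdot y\neq\zero\,,\qquad y\cdot f(x,z)\neq\zero\,,\qquad y\leq g(x,z)\,,
\]
and that every finite pattern of these relations in the canonical extension already occurs in the algebra. So a counterexample to an axiom in the extension yields one in the algebra. The argument about finite patterns is carried out once, and no betweenness axiom enters it.

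Working with additive relations on elements is familiar from precontact algebras \citep{dv07}. The closest earlier result known to us is the canonicity theorem of \citet{bk12} for Sahlqvist formulas about a binary precontact relation, of which Lemma~\ref{lem:transfer} is an elementary ternary relative. Our contribution is the reduction of the betweenness axioms to that lemma, together with its direct proof.

Section~\ref{sec:bao} contains the definitions and, to keep the paper self-contained, the usual proof of the classical embedding theorem, which the original proof quotes. In Section~\ref{sec:axioms} we rewrite the axioms, and in Section~\ref{sec:rep} we prove the representation theorem. Section~\ref{sec:more}, on which that proof does not depend, gives short proofs of two further theorems of \citet{dgm23}. Section~\ref{sec:summary} is a summary.

Throughout, $\klam{A,+,\cdot,-,\zero,\one}$ is a non-trivial Boolean algebra and $\Ult(A)$ is the set of its ultrafilters. Two elements \emph{overlap} if their meet is not $\zero$. We assume only basic facts about Boolean algebras, up to the prime ideal theorem and Stone's theorem; see \citet{kop89}.

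\section{Boolean algebras with operators}\label{sec:bao}

\begin{definition}
A map $f\colon A^2\to A$ is a \emph{possibility operator} if in each argument it preserves finite joins, including the empty join $\zero$. A map $g\colon A^2\to A$ is a \emph{sufficiency operator} if its pointwise complement $-g$ is a possibility operator. For such $f$ and $g$ we call $\frA\defeq\klam{A,f,g}$ a \emph{PS-algebra}.
\end{definition}

In particular, $f$ is monotone and $g$ is antitone in both arguments. A ternary relation $T$ on a set $U$ determines an operator of each kind on the power set algebra $2^U$:
\begin{align*}
\poss{T}(X,Z)&\defeq\{v\in U\mid (X\times\{v\}\times Z)\cap T\neq\emptyset\}\,,\\
\suff{T}(X,Z)&\defeq\{v\in U\mid X\times\{v\}\times Z\subseteq T\}\,.
\end{align*}

\begin{definition}
The \emph{canonical extension} of a PS-algebra $\frA$ is the PS-algebra $\Em(\frA)\defeq\klam{2^{\Ult(A)},\poss{Q_f},\suff{S_g}}$, where for ultrafilters $u,v,w$
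\[
Q_f(u,v,w)\iffdef f[u\times w]\subseteq v\,,\qquad
S_g(u,v,w)\iffdef g[u\times w]\cap v\neq\emptyset\,.
\]
\end{definition}

\begin{theorem}[{\citealp{jt51,do01}}]\label{thm:JT}
For every PS-algebra $\frA$, the Stone map $h(a)\defeq\{u\in\Ult(A)\mid a\in u\}$ embeds $\frA$ into $\Em(\frA)$.
\end{theorem}
\begin{proof}
By Stone's theorem $h$ is a Boolean embedding. As $S_g$ is the complement of $Q_{-g}$, we have $\suff{S_g}=-\poss{Q_{-g}}$. It is therefore enough to prove $h(p(a,c))=\poss{Q_p}(h(a),h(c))$ for every possibility operator $p$. The inclusion $\supseteq$ holds by the definition of $Q_p$.

Let $p(a,c)\in v$. The ideal $\{x\mid p(x,c)\notin v\}$ omits $a$, so it is disjoint from some ultrafilter $u\ni a$. The set $\{z\mid p(x,z)\notin v\text{ for some }x\in u\}$ is also an ideal, since if $x,x'$ serve for $z,z'$, then $x\cdot x'$ serves for $z+z'$. It omits $c$, so it is disjoint from some ultrafilter $w\ni c$. Then $Q_p(u,v,w)$, and so $v\in\poss{Q_p}(h(a),h(c))$.
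\end{proof}

\section{Betweenness algebras}\label{sec:axioms}

In any PS-algebra we define
\begin{align*}
O(x,y)&\iffdef x\cdot y\neq\zero\,,\\
F(x,y,z)&\iffdef y\cdot f(x,z)\neq\zero\,,\\
G(x,y,z)&\iffdef y\leq g(x,z)\,.
\end{align*}
Call a sentence \emph{flat} if it is a universal sentence in the relation symbols $O,F,G$ alone, with no operation symbols, constants or equality. In flat sentences $x\neq\zero$ abbreviates $O(x,x)$.

The left column below lists the axioms of \citet[Section~6]{dgm23}, up to the names of the variables. The right column lists flat sentences. Universal quantifiers are omitted.
{\small
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{ll|l}
 &\text{Axiom}&\text{Flat form}\\ \hline
(\mathrm{ABT0}) & x\leq f(x,x) & O(x,y)\to F(x,y,x)\\
(\mathrm{ABT1}_f) & f(x,z)\leq f(z,x) & F(x,y,z)\to F(z,y,x)\\
(\mathrm{ABT1}_g) & g(x,z)\leq g(z,x) & G(x,y,z)\to G(z,y,x)\\
(\mathrm{ABT2}) & y\cdot f(x,z)\leq f(x\cdot f(x,y),z) & F(x,y,z)\to F(x,x,y)\\
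(\mathrm{ABT3}) & f(x,g(x,-y)\cdot y)\leq y & F(x,y,z)\wedge G(x,z,y)\to O(y,z)\\
(\mathrm{wMIA}) & x,z\neq\zero\to g(x,z)\leq f(x,z) & x,y,z\neq\zero\wedge G(x,y,z)\to F(x,y,z)\\
(\mathrm{ABTW}) & x\neq\zero\to g(x,x)\leq x & x,y\neq\zero\wedge G(x,y,x)\to O(x,y)\\
(\mathrm{ABT2^s}) & z\neq\zero\to x\leq f(x,z) & z\neq\zero\wedge O(x,y)\to F(x,y,z)
\end{array}
\]
}

\begin{definition}[{\citealp{dgm23}}]
A PS-algebra is a \emph{betweenness algebra}, or \emph{b-algebra}, if it satisfies the first six axioms. It is a \emph{weak b-algebra} if it satisfies the first four and (ABTW). It is a \emph{strong b-algebra} if it satisfies (ABT1$_f$), (ABT3), (wMIA) and (ABT2$^{\mathrm s}$).\footnote{We show that each axiom is preserved on its own, so it makes no difference whether (ABT1$_g$) is also required of strong b-algebras.}
\end{definition}

\begin{lemma}\label{lem:flat}
In every PS-algebra, each of the eight axioms is equivalent to its flat form.
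\end{lemma}
\begin{proof}
Six lines of the table only spell out an inequality $a\leq b$. For (ABT0), (ABT1$_f$) and (ABT2$^{\mathrm s}$), read it as ``every $y$ which overlaps $a$ overlaps $b$''. For (ABT1$_g$), read it as ``every $y$ below $a$ is below $b$''. For (wMIA) and (ABTW), read it as ``every non-zero $y$ below $a$ overlaps $b$''.

(ABT3): The flat form says that $f(x,z)\leq -y$ for all $z\leq g(x,y)\cdot -y$. As $f$ is monotone, this amounts to $f(x,g(x,y)\cdot-y)\leq -y$, which is the axiom with $-y$ in place of $y$.

(ABT2): The flat form says that $x\cdot f(x,y)=\zero$ implies $y\cdot f(x,z)=\zero$. This follows from the axiom, as $f(\zero,z)=\zero$. Conversely, put $x'\defeq x\cdot-f(x,y)$. Then $x'\cdot f(x',y)\leq x'\cdot f(x,y)=\zero$, so the flat form gives $y\cdot f(x',z)=\zero$. Since $x=x\cdot f(x,y)+x'$, additivity yields $y\cdot f(x,z)=y\cdot f(x\cdot f(x,y),z)$, and the axiom follows.
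\end{proof}

The flat forms are modelled on the conditions on ultrafilters in \citet[Lemmas~7.1 and~7.2]{dgm23}, where the element $x\cdot-f(x,y)$ also appears. The advantage of stating them for elements is that the same lemma applies to $\frA$ and to $\Em(\frA)$.

\section{Representation of b-algebras}\label{sec:rep}

Fix a PS-algebra $\frA$, and let $N$ be the complement of $G$, so that $N(x,y,z)$ means $y\cdot-g(x,z)\neq\zero$. In this section $R$ ranges over the relations $O,F,N$ of $\frA$. We write $n$ for the arity of $R$, and $R^\sigma$ for the corresponding relation of $\Em(\frA)$.

Since $f$ and $-g$ are possibility operators, each $R$ is \emph{additive}: it holds with a finite, possibly empty, join in some argument if and only if it holds with one of the summands in that argument. In particular, $R$ is upward closed in each argument.

An element belongs to an ultrafilter just in case it overlaps all its members. Hence, for ultrafilters $u,v,w$, the inclusions
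\[
u\times v\subseteq O\,,\qquad u\times v\times w\subseteq F\,,\qquad u\times v\times w\subseteq N
\]
say, respectively, that $u=v$, that $Q_f(u,v,w)$, and that not $S_g(u,v,w)$. By the definition of $\Em(\frA)$, we therefore have in all three cases
\begin{equation}\label{eq:sigma}
R^\sigma(X_1,\ldots,X_n)\iff u_1\times\cdots\times u_n\subseteq R\ \text{ for some } u_1\in X_1,\ldots,u_n\in X_n\,.
\end{equation}

\begin{lemma}\label{lem:transfer}
Every flat sentence true in $\frA$ is true in $\Em(\frA)$.
\end{lemma}
\begin{proof}
Let $\mathcal X$ be a finite family of subsets of $\Ult(A)$. It suffices to find a map $e\colon\mathcal X\to A$ which preserves and reflects $O$, $F$ and $N$, for such a map turns a counterexample to a flat sentence in $\mathcal X$ into a counterexample in $A$.

Only finitely many statements $R^\sigma(X_1,\ldots,X_n)$ have their arguments in $\mathcal X$. For each true one choose ultrafilters as in \eqref{eq:sigma}, and let $W$ be the finite set of all ultrafilters chosen.

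Next, for each $R$ and all $u_1,\ldots,u_n\in W$ with $u_1\times\cdots\times u_n\nsubseteq R$, choose a tuple $\klam{b_1,\ldots,b_n}$ which is in this product but not in $R$. Let $D$ be the finite set of all entries of these tuples. For $u\in W$ let $a_u$ be the meet of $D\cap u$, the empty meet being $\one$. Then for all $u_1,\ldots,u_n\in W$
\begin{equation}\label{eq:small}
R(a_{u_1},\ldots,a_{u_n})\iff u_1\times\cdots\times u_n\subseteq R\,.
\end{equation}
Indeed, if the inclusion holds, then the left side holds because $a_{u_i}\in u_i$. If it fails, then the left side fails because $a_{u_i}\leq b_i$ for the chosen tuple and $R$ is upward closed.

Put $e(X)\defeq\sum\{a_u\mid u\in X\cap W\}$. For $X_1,\ldots,X_n\in\mathcal X$ we apply in turn additivity, \eqref{eq:small}, and \eqref{eq:sigma} together with the choice of $W$:
\begin{align*}
R(e(X_1),\ldots,e(X_n))
&\iff R(a_{u_1},\ldots,a_{u_n})\ \text{ for some } u_i\in X_i\cap W\\
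&\iff u_1\times\cdots\times u_n\subseteq R\ \text{ for some } u_i\in X_i\cap W\\
&\iff R^\sigma(X_1,\ldots,X_n)\,.\qedhere
\end{align*}
\end{proof}

The representation theorem follows at once.

\begin{theorem}[{\citealp[Theorem~7.3]{dgm23}}]\label{thm:main}
If $\frA$ is a (weak, strong) b-algebra, then so is $\Em(\frA)$, and the Stone map $h\colon\frA\to\Em(\frA)$ is an embedding. More precisely, each of the eight axioms passes from any PS-algebra to its canonical extension.
\end{theorem}
\begin{proof}
If an axiom holds in $\frA$, then so does its flat form, by Lemma~\ref{lem:flat}. The flat form holds in $\Em(\frA)$ by Lemma~\ref{lem:transfer}, and hence so does the axiom, by Lemma~\ref{lem:flat} applied to $\Em(\frA)$. The map $h$ is an embedding by Theorem~\ref{thm:JT}.
\end{proof}

\section{Complex algebras and mixed algebras}\label{sec:more}

The table also contains the correspondence between the algebraic and the relational axioms of betweenness.

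\begin{theorem}[{\citealp[Theorem~5.1]{dgm23}}]
Let $B$ be a ternary relation on a non-empty set $U$. The algebra $\klam{2^U,\poss{B},\suff{B}}$ satisfies a given axiom of the table if and only if $\klam{U,B}$ satisfies its flat form with $F$ and $G$ read as $B$, and $O$ read as equality.
\end{theorem}
\begin{proof}
In this algebra $F(X,Y,Z)$ says that $X\times Y\times Z$ meets $B$, and $G(X,Y,Z)$ that it is contained in $B$. On singletons both relations reduce to $B$, and $O$ reduces to equality. By Lemma~\ref{lem:flat} it remains to shrink any counterexample to a flat form to singletons.

Non-emptiness and conditions of the form $G$, $\neg F$, $\neg O$ persist when sets are replaced by non-empty subsets. A counterexample involves at most one further condition, namely $O(X,Y)$, $F(X,Y,Z)$ or $\neg G(Z,Y,X)$. No variable is repeated in it, so it is witnessed by one point from each of its sets. Any remaining set is non-empty by hypothesis, and we take an arbitrary point from it.
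\end{proof}

A PS-algebra is a \emph{mixed algebra} (MIA) if $Q_f=S_g$. The next proof keeps the original idea of testing the triple $\klam{u,u,u}$, but avoids the passage through complex algebras.

\begin{theorem}[{\citealp[Theorem~8.7]{dgm23}}]
A b-algebra which is a MIA is finite.
\end{theorem}
\begin{proof}
First, (ABTW) holds. Indeed, if $x,y\neq\zero$ and $G(x,y,x)$, then the flat forms of (wMIA), (ABT2) and (ABT3) give in turn $F(x,y,x)$, $F(x,x,y)$ and $O(x,y)$.

Let $u\in\Ult(A)$. By (ABT0), $x\cdot z\leq f(x\cdot z,x\cdot z)\leq f(x,z)$ for all $x,z$, so $Q_f(u,u,u)$. Hence $S_g(u,u,u)$, and there are $x,z\in u$ with $a\defeq x\cdot z\cdot g(x,z)\in u$. If $\zero\neq b\leq a$, then $a\leq g(x,z)\leq g(b,b)\leq b$, so $a$ is an atom. Thus every ultrafilter contains an atom, and the complements of the atoms cannot generate a proper filter. It follows that $\one$ is a finite join of atoms, so $A$ is finite.
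\end{proof}

\section{Summary and further work}\label{sec:summary}

Betweenness algebras are closed under canonical extensions because their axioms are equivalent to flat sentences. Lemma~\ref{lem:transfer} places no restriction on the signs of subformulas or on the repetition of variables. Theorem~\ref{thm:main} therefore remains true, with the same proof, after any flat axioms are added, for instance the transitivity law
\[
F(x,y,t)\wedge G(y,z,t)\to F(x,y,z)\,.
\]

Not every b-algebra embeds into the complex algebra of a betweenness relation, and \citet[Example~8.4 and Section~9]{dgm23} ask which additional axioms would ensure such an embedding. We have not addressed this question. It would be interesting to know how far flat axioms go towards an answer.

\end{document}
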